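# Regular ideals and pseudo-Cartan quotients via annihilators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Fuller, Pitts and Reznikoff described the regular ideals of a regular C\*-inclusion with the ideal intersection property in terms of a faithful invariant pseudo-expectation. They deduced that pseudo-Cartan inclusions and their Cartan envelopes pass to quotients by regular ideals. We give short proofs of these theorems from the definitions. The ideals in question are annihilators of ideals of the subalgebra, and this makes both the dynamics on the injective envelope and the structure theory of Cartan envelopes unnecessary. The proofs also remove the invariance hypothesis. They show that the faithful unique pseudo-expectation property passes to quotients by regular ideals even when the inclusion is not regular.

## 1. Statements and previous work

### Definitions

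Ideals are closed and two-sided, and $[X]$ denotes closed linear span. For a subset $X$ of a C\*-algebra $A$, put
$$\ell_A(X)=\{a\in A: aX=0\},\qquad X^{\perp_A}=\{a\in A:aX=Xa=0\}.$$
An unadorned $\perp$ is taken in $A$. In $X^{\perp\perp_M}$, both annihilators are taken in $M$.

An ideal $J$ is *regular* if $J=J^{\perp\perp}$. The left and right annihilators of any ideal $I$ both equal $I^\perp$, which is a regular ideal with $I\cap I^\perp=0$. The regular ideals form a Boolean algebra $\operatorname{Reg}(A)$, with meet $\cap$ and complement $\perp$.

An *inclusion* $(A,B)$ is a C\*-subalgebra $B\subseteq A$ containing an approximate unit for $A$. For an ideal $K$ of $B$ we abbreviate
$$K'=K^{\perp_B}.$$
The inclusion has the *ideal intersection property* (IIP) if every nonzero ideal of $A$ meets $B$ nontrivially. It is *regular* if the set of normalizers
$$N(A,B)=\{n\in A:nBn^*\cup n^*Bn\subseteq B\}$$
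has dense span. An ideal $K$ of $B$ is *invariant* if $nKn^*\subseteq K$ for all normalizers $n$. For example, $J\cap B$ is invariant for every ideal $J$ of $A$. Write $\operatorname{RegInv}_A(B)$ for the set of invariant regular ideals of $B$.

Let $\widetilde B$ be the minimal unitization of $B$. The *injective envelope* $M=I(B)$ is an injective C\*-algebra that contains $\widetilde B$ unitally and is *rigid*: the only unital completely positive (ucp) map $M\to M$ fixing $B$ pointwise is the identity [H1]. A *pseudo-expectation* is a completely positive contraction $\Phi:A\to M$ that fixes $B$ pointwise [P1]. It is *faithful* if $\Phi(a^*a)=0$ implies $a=0$. The *faithful unique pseudo-expectation property* means that there is exactly one pseudo-expectation and that it is faithful. Given $\Phi$ and an ideal $K$ of $B$, put
$$J_K=\{a\in A:\Phi(a^*a)\in K\},\qquad L_K=\{a\in A:\Phi(a^*a)\in K^{\perp\perp_M}\}.$$

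Let $(A,D)$ be a regular inclusion with $D$ abelian, and let $D^c$ be the relative commutant of $D$ in $A$. The inclusion is *Cartan* if $D^c=D$ and there is a faithful conditional expectation onto $D$. It is *pseudo-Cartan* if $D^c$ is abelian and both $(A,D^c)$ and $(D^c,D)$ have the IIP. In that case $(A,D)$ has the IIP too.

A *Cartan envelope* of $(A,D)$ is a Cartan inclusion $(A_1,D_1)$, with expectation $E$, together with an embedding $A\subseteq A_1$ such that:

- **(E1)** $D\subseteq D_1$ and $N(A,D)\subseteq N(A_1,D_1)$;
- **(E2)** $D_1=C^*(E(A))$ and $A_1=C^*(A\cup E(A))$;
- **(E3)** $(D_1,D)$ has the IIP.

These are the definitions used in [BFPR2], with the embeddings suppressed from the notation.

### The theorems

**Theorem A.** *Let $(A,B)$ be a regular inclusion with the IIP. Then $\operatorname{RegInv}_A(B)$ is a Boolean algebra, and $J\mapsto J\cap B$ is a Boolean isomorphism $\operatorname{Reg}(A)\to\operatorname{RegInv}_A(B)$. If $\Phi$ is any faithful pseudo-expectation, the inverse is*
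$$K\longmapsto L_K=J_K^{\perp\perp}=K^{\perp\perp}.$$

**Theorem B.** *Let $(A,B)$ be any inclusion with the faithful unique pseudo-expectation property. Let $J$ be an ideal of $A$ and put $K=J\cap B$. The following are equivalent:*

1. *$J$ is regular;*
2. *$J=L_K$;*
3. *$K$ is regular in $B$, and $(A/J,B/K)$ has the faithful unique pseudo-expectation property.*

**Theorem C.** *Let $(A,D)$ be pseudo-Cartan, let $J\in\operatorname{Reg}(A)$, and put $K=J\cap D$. Then $(A/J,D/K)$ is pseudo-Cartan. If $(A_1,D_1)$ is a Cartan envelope of $(A,D)$ with expectation $E$, then*
$$J_1=\{x\in A_1:E(x^*x)\in K^{\perp\perp_{D_1}}\}$$
*is a regular ideal of $A_1$ with $J_1\cap A=J$. The induced embedding $A/J\to A_1/J_1$ makes $(A_1/J_1,\,D_1/(J_1\cap D_1))$ a Cartan envelope of $(A/J,D/K)$.*

### What was known

Brown, Fuller, Pitts and Reznikoff proved Theorem A for faithful invariant conditional expectations, and showed that Cartan inclusions pass to quotients by regular ideals [BFPR1, Theorems 3.24 and 4.8]. Exel [E] obtained the Boolean isomorphism, with inverse $K\mapsto K^{\perp\perp}$, without any expectation. Pitts and Zarikian showed that, for unital inclusions, uniqueness of the pseudo-expectation passes to the quotient when $J\cap B$ is regular [PZ, Theorem 3.8].

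The strongest previous statements, and the only proofs of them that I know, are in [BFPR2].

- Theorem 3.11 there is Theorem A with the additional hypothesis that $\Phi$ is invariant under a generating semigroup of normalizers. Its proof extends the action of normalizers to corners of $I(B)$. It also uses monotone completeness of $I(B)$ and Exel's theorem.
- Theorem 4.2 there is the equivalence of conditions 2 and 3 of Theorem B for regular $K$. Corollary 4.3 gives the implication from 1 to 3 for regular inclusions.
- Theorem 4.6 there is Theorem C. Its proof uses the two preceding items, a comparison of four lattices of regular ideals, and the Cartan quotient theorem of [BFPR1]. It also uses Pitts's characterization of pseudo-Cartan inclusions [P3, Theorem 3.27], invariance of unique pseudo-expectations [P2, Proposition 6.2], and a criterion for regular morphisms [P3, Proposition 6.1.6].

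### What is new

The main contribution is the proof. We show that
$$L_K=\ell_A(K')\qquad\text{and}\qquad J_1=\ell_{A_1}(K').$$
Multiplication by $K'$ therefore turns a relation in a quotient into an exact relation in the original algebra. Each axiom can then be checked directly.

Two statements also improve. Theorem A needs no invariance of $\Phi$. Theorem B identifies regularity of $J$ as the exact criterion, without assuming that the inclusion is regular.

None of the results listed under "What was known" is assumed. Where an earlier argument is reused, it is credited and given in full. Beyond elementary C\*-algebra theory, we use two textbook facts [BO, Sections 1.5, 1.6 and 2.2]:

- A completely positive contraction that is multiplicative on a C\*-subalgebra is a bimodule map over that subalgebra. In particular, pseudo-expectations are $B$-bimodule maps.
- A completely positive contraction from a C\*-subalgebra into an injective C\*-algebra extends to a completely positive contraction on the whole algebra. In particular, pseudo-expectations exist.

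## 2. Annihilators

Let $\Phi$ be a faithful pseudo-expectation or a faithful conditional expectation for $(A,B)$. For $a\in A$ and $b\in B$,
$$ab=0\iff\Phi(a^*a)b=0.\tag{1}$$
Indeed, $\Phi(a^*a)b=\Phi(a^*ab)$, while $\Phi((ab)^*ab)=b^*\Phi(a^*a)b$.

Lemma 1 and case (a) of Lemma 2 are due to Exel [E]. Case (b) uses an extension argument from [PZ].

**Lemma 1.** *Let $F=F^*\subseteq A$ satisfy $AF\subseteq[FA]$. Then $[FA]$ is an ideal, and $\ell_A(F)=F^\perp=[FA]^\perp$ is a regular ideal. The hypothesis holds if $A$ is abelian, or if $(A,B)$ is regular and $F$ is an invariant ideal of $B$.*

*Proof.* By hypothesis, the closed right ideal $[FA]$ is also a left ideal. It contains $F$, so
$$\ell_A(F)=\ell_A([FA])=[FA]^\perp\subseteq F^\perp\subseteq\ell_A(F).$$
The abelian case is clear. In the other case, let $x=nf$ with $n\in N(A,B)$ and $f\in F$. Then $xx^*\in F$, so $x=\lim_k(xx^*)^{1/k}x\in[FA]$. Since the normalizers have dense span, $AF\subseteq[FA]$. ∎

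**Lemma 2.** *Suppose that either*

*(a) $(A,B)$ has the IIP, and the inclusion is regular or $A$ is abelian; or*

*(b) every pseudo-expectation for $(A,B)$ is faithful.*

*Then, for $J\in\operatorname{Reg}(A)$ and $K=J\cap B$,*
$$\ell_A(K)=J^\perp,\qquad K'=J^\perp\cap B,\qquad J=K^{\perp\perp}=\ell_A(K').$$
*Moreover, $J\mapsto J\cap B$ is an injective Boolean homomorphism $\operatorname{Reg}(A)\to\operatorname{Reg}(B)$.*

*Proof.* Put $Y=J\cap K^\perp$, so that $Y\cap B=K\cap K'=0$. We claim that $Y=0$.

In case (a), $Y$ is a regular ideal by Lemma 1, so the IIP gives $Y=0$. In case (b), $Y$ is a C\*-subalgebra and a $B$-bimodule, hence an ideal of the C\*-algebra $B+Y$. The homomorphism $b+y\mapsto b$ extends to a pseudo-expectation that vanishes on $Y$. Faithfulness gives $Y=0$.

If $aK=0$ and $j\in J$, then $a^*j^*ja\in Y$, so $ja=0$. Hence
$$\ell_A(K)\subseteq J^\perp\subseteq K^\perp\subseteq\ell_A(K),$$
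and these sets are equal. Intersecting with $B$ gives $K'=J^\perp\cap B$, and taking annihilators gives $J=K^{\perp\perp}$. Applying the equality $\ell_A(J\cap B)=J^\perp$ to $J^\perp$ in place of $J$ gives $\ell_A(K')=J$.

Intersecting this last equality with $B$ shows that $K''=K$. Thus $J\mapsto J\cap B$ takes values in $\operatorname{Reg}(B)$. It preserves meets and complements, and it is injective because $J=K^{\perp\perp}$. ∎

The next fact is due to Hamana [H2]. We derive it directly from rigidity.

**Lemma 3.** *For each ideal $K$ of $B$, there is a central projection $p\in M=I(B)$ such that $\ell_M(K)=(1-p)M$ and $\ell_M(K')=pM$. In particular, $K^{\perp\perp_M}=pM=\ell_M(K')$.*

*Proof.* Represent $M$ faithfully and unitally on a Hilbert space $H$. Put $H_1=[KH]$ and $H_2=[K'H]$, and let
$$\psi=\psi_1\oplus\psi_2:M\to\mathcal L(H_1)\oplus\mathcal L(H_2)$$
be the direct sum of the two compressions.

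Both subspaces reduce $\widetilde B$, so $\psi|_{\widetilde B}$ is a homomorphism. If $x\in\widetilde B$ lies in its kernel, then $xK=xK'=0$. Thus $Bx\subseteq K'\cap K''=0$, and $x=0$. Extend the inverse of $\psi|_{\widetilde B}$ to a ucp map $\rho:\mathcal L(H_1)\oplus\mathcal L(H_2)\to M$. Rigidity gives $\rho\psi=\mathrm{id}_M$, so $\psi$ is injective.

Put $p=\rho(1\oplus0)$. For $k\in K'$ we have $\psi_1(k)=0$, so the bimodule property gives
$$pk=\rho\big((1\oplus0)\psi(k)\big)=0.$$
Likewise $(1-p)K=0$. Thus the self-adjoint operator $p$ is the identity on $H_1$ and zero on $H_2$. Consequently
$$\psi(px)=\psi(xp)=\psi_1(x)\oplus0\qquad(x\in M).$$
In particular, $\psi(p^2)=1\oplus0=\psi(p)$. Since $\psi$ is injective, $p$ is a central projection.

If $xK=0$, then $\psi_1(x)=0$, so $xp=0$. Together with $(1-p)K=0$, this gives $\ell_M(K)=(1-p)M$. Symmetrically, $\ell_M(K')=pM$. ∎

Combining Lemma 3 with (1), we obtain, for every ideal $K$ of $B$ and every faithful pseudo-expectation,
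$$L_K=\{a\in A:\Phi(a^*a)K'=0\}=\ell_A(K').\tag{2}$$
In particular, $L_K$ does not depend on the faithful pseudo-expectation chosen.

The last lemma is the argument of [BFPR1, Theorem 4.2], which needs no further hypothesis on the inclusion.

**Lemma 4.** *If $(A,B)$ has the IIP and $J\in\operatorname{Reg}(A)$, then $(A/J,B/(J\cap B))$ has the IIP.*

*Proof.* Let $I\supsetneq J$ be an ideal. Then $I\cap J^\perp\ne0$, since otherwise $I\subseteq J^{\perp\perp}=J$. So $I\cap J^\perp$ contains a nonzero element of $B$, and this element is not in $J$. ∎

## 3. Proof of Theorem A

By Lemma 2, $J\mapsto J\cap B$ is a Boolean embedding into $\operatorname{Reg}(B)$, and its values are invariant.

Conversely, let $K\in\operatorname{RegInv}_A(B)$. By Lemma 1, $K^\perp$ is a regular ideal of $A$. Its image is $K'$, so the image of its complement is $K''=K$. The range is therefore exactly $\operatorname{RegInv}_A(B)$, which is thus a Boolean subalgebra of $\operatorname{Reg}(B)$.

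Now let $\Phi$ be a faithful pseudo-expectation, let $J\in\operatorname{Reg}(A)$, and put $K=J\cap B$. Lemma 2 and (2) give
$$J=K^{\perp\perp}=\ell_A(K')=L_K.$$
Finally, $K\subseteq J_K\subseteq L_K=J$. Taking double annihilators gives $J_K^{\perp\perp}=J$. ∎

This proof applies the IIP only to regular ideals, so it also covers the variant in [BFPR2, Remark 3.12].

## 4. Proof of Theorem B

If $J$ is regular, Lemma 2(b) and (2) show that $J=L_K$ and that $K$ is regular. Conversely, if $J=L_K=\ell_A(K')$, then $K'\subseteq J^\perp$. Hence $J^{\perp\perp}\subseteq\ell_A(K')=J$. So conditions 1 and 2 are equivalent.

It remains to compare conditions 2 and 3, and we may assume that $K$ is regular. We use the gluing argument of [PZ, Theorem 3.8], as in [BFPR2, Section 4].

Take $p$ from Lemma 3 and put $r=1-p$. The homomorphism $b\mapsto rb$ on $B$ has kernel $B\cap\ell_M(K')=K$, so it identifies $B/K$ with $rB$.

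We check that $rM$ is an injective envelope of $rB$. It is injective, being a direct summand of $M$. If $rB$ has a unit $u$, then $(r-u)K'=0$ because $K'\subseteq rB$, and hence $r-u\in pM\cap rM=0$. So in all cases $rB+\mathbb Cr$ is the minimal unitization of $rB$. If a ucp map $\varphi:rM\to rM$ fixes $rB$, then $\mathrm{id}_{pM}\oplus\varphi$ fixes $B$, so $\varphi$ is the identity.

Let $\Psi:A/J\to rM$ be any pseudo-expectation for the quotient. Then $a\mapsto p\Phi(a)+\Psi(a+J)$ is a pseudo-expectation for $(A,B)$, so it equals $\Phi$. Therefore
$$\Psi(a+J)=r\Phi(a),$$
and $\Psi$ is unique. Moreover, $\Psi(a^*a+J)=0$ exactly when $\Phi(a^*a)\in pM$, that is, when $a\in L_K$. So $\Psi$ is faithful if and only if $J=L_K$. ∎

## 5. Proof of Theorem C

This proof uses only (1) and Lemmas 1, 2 and 4. In particular, it uses no injective envelopes.

Put $F=K^{\perp_D}$. By Lemma 2,
$$F=J^\perp\cap D,\qquad J=\ell_A(F).\tag{3}$$
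Let $q:A\to A/J$ be the quotient map. Quotient maps preserve approximate units and normalizers, so both quotient inclusions in the theorem are regular.

**Step 1: the quotient is pseudo-Cartan.** Suppose that $q(a)\in q(D)^c$. For $f\in F$ and $d\in D$,
$$(af)d-d(af)=(ad-da)f\in JF=0.$$
Thus $aF\subseteq D^c$. If also $q(b)\in q(D)^c$, then for $f,g\in F$ we have
$$abfg=(af)(bg)=(bg)(af)=bafg.$$
Since $[FF]=F$, equation (3) gives $ab-ba\in J$. So $q(D)^c$ is abelian.

By Lemma 4, $(q(A),q(D))$ has the IIP, and hence so does $(q(A),q(D)^c)$.

The ideal $J\cap D^c=\ell_{D^c}(F)$ of the abelian algebra $D^c$ is regular by Lemma 1. So $(q(D^c),q(D))$ has the IIP, again by Lemma 4. Let $I$ be a nonzero ideal of $q(D)^c$, and choose $0\ne q(a)\in I$. By (3), there is $f\in F$ with $af\ne0$. Since $af\in D^c\cap J^\perp$, we get $0\ne q(af)\in I\cap q(D^c)$. This nonzero ideal of $q(D^c)$ meets $q(D)$ nontrivially. Thus $(q(D)^c,q(D))$ has the IIP.

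**Step 2: identification of $J_1$.** Apply the first equality of Lemma 2 to the abelian inclusion $(D_1,D)$ and the regular ideal $K^{\perp_{D_1}}$, whose intersection with $D$ is $F$. This gives
$$K^{\perp\perp_{D_1}}=\ell_{D_1}(F).$$
By (1), applied to $E$,
$$J_1=\{x\in A_1:E(x^*x)F=0\}=\ell_{A_1}(F).\tag{4}$$

The ideal $F=J^\perp\cap D$ is invariant, so $AF\subseteq[FA]$ by Lemma 1. Also, $D_1$ commutes with $F$. Hence $[FA_1]$ is stable under left multiplication by $A$ and by $D_1$, and so by $A_1$, in view of (E2). Lemma 1 now shows that $[FA_1]$ is an ideal and that $J_1$ is a regular ideal of $A_1$.

By (3) and (4), $J_1\cap A=J$. We may therefore regard $A/J$ as a subalgebra of $A_1/J_1$, and write $q$ for both quotient maps.

**Step 3: $(q(A_1),q(D_1))$ is Cartan.** Since $E(x)f=E(xf)$ for $f\in F$, equation (4) gives $E(J_1)\subseteq J_1$. Thus
$$\overline E(q(x))=q(E(x))$$
defines a conditional expectation onto $q(D_1)$. If $\overline E(q(x^*x))=0$, then $E(x^*x)F=0$, so $q(x)=0$ by (4). Hence $\overline E$ is faithful.

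If $xF\subseteq D_1$, then $(x-E(x))f=xf-E(xf)=0$ for all $f\in F$. Therefore
$$xF\subseteq D_1\quad\Longrightarrow\quad q(x)\in q(D_1).\tag{5}$$
Suppose that $q(x)$ commutes with $q(D_1)$. For $f\in F$ and $d\in D_1$, we have $(xf)d-d(xf)=(xd-dx)f=0$. Since $D_1$ is maximal abelian, $xF\subseteq D_1$. By (5), $q(D_1)$ is maximal abelian.

**Step 4: the envelope axioms.** Applying $q$ to (E2) gives (E2) for the quotient. Axiom (E3) follows from Lemma 4, applied to $(D_1,D)$ and the regular ideal $J_1\cap D_1=\ell_{D_1}(F)$.

For (E1), clearly $q(D)\subseteq q(D_1)$. Let $n\in A$ be such that $q(n)$ normalizes $q(D)$, that is,
$$nDn^*\cup n^*Dn\subseteq D+J.$$
Let $(e_\lambda)$ be an approximate unit of positive contractions for $F$, and put $n_\lambda=e_\lambda ne_\lambda$. Since $F(D+J)F\subseteq D$, we have
$$n_\lambda\in N(A,D)\subseteq N(A_1,D_1).$$

For every $y$ in the ideal $[FA_1]$, we have $e_\lambda y\to y$. Applying this four times, from right to left, gives for $d\in D_1$ and $f\in F$
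$$n_\lambda d\,n_\lambda^*f=e_\lambda ne_\lambda d\,e_\lambda n^*e_\lambda f\longrightarrow ndn^*f.$$
Each term of this net lies in $D_1$, so $ndn^*F\subseteq D_1$. By (5), $q(n)q(d)q(n)^*\in q(D_1)$. The same argument applies to $n^*$, so $q(n)$ normalizes $q(D_1)$. This proves (E1) and the theorem. ∎

## 6. The four lattices

The lattice comparison [BFPR2, Theorems 3.15 and 3.16], used there to prove Theorem C, now follows from it. Only here do we quote the standard fact that Cartan inclusions have the IIP (see [BFPR1, Remark 4.5]).

**Corollary.** *If $(A_1,D_1)$ is a Cartan envelope of a pseudo-Cartan inclusion $(A,D)$, then intersection gives Boolean isomorphisms*
$$\operatorname{Reg}(A_1)\to\operatorname{RegInv}_{A_1}(D_1)\to\operatorname{RegInv}_A(D)\leftarrow\operatorname{Reg}(A).$$
*The inverse of the middle map is $K\mapsto K^{\perp\perp_{D_1}}$.*

*Proof.* The outer maps are isomorphisms by Theorem A. By Lemma 2 for $(D_1,D)$, the middle map is a Boolean embedding into $\operatorname{Reg}(D)$, with the stated inverse on its range. Its values are invariant by (E1).

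Every $K\in\operatorname{RegInv}_A(D)$ equals $J\cap D$ for some $J\in\operatorname{Reg}(A)$. With $J_1$ as in Theorem C, the ideal $J_1\cap D_1$ belongs to $\operatorname{RegInv}_{A_1}(D_1)$ and meets $D$ in $K$. So the middle map is onto. ∎
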